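# Nonlinear Fokker–Planck equations are $C^1$ gradient flows: measure data, rough potentials and no exceptional times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbu and Röckner proved that $\partial_tu=\Delta\beta(u)+\operatorname{div}(b(u)u\nabla\Phi)$ is a Hilbertian gradient flow outside a countable set of times, for bounded drifts and a special class of bounded, positive initial densities. We prove that there are no exceptional times. For a Lipschitz potential, the initial datum may be any probability measure, and the time derivative exists in the Hilbert norm of the tangent space itself. We also treat potentials of polynomial growth. The nonlinearities need not be $C^1$, and the flow is unique among all distributional probability solutions. The main tool is a local bound on the Fisher information at each fixed time, which needs neither convexity nor second derivatives of the coefficients.

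## 1. Introduction

We study
$$\partial_tu=\Delta\beta(u)+\operatorname{div}(m(u)\nabla\Phi)\quad\text{in }(0,\infty)\times\mathbb R^d,\qquad m(r)=rb(r),\tag{1}$$
with the free energy
$$E(u)=\int(\eta(u)+\Phi u)\,dx,\qquad \eta(r)=\int_0^rg(s)\,ds,\qquad g(r)=\int_1^r\frac{\beta'(s)}{m(s)}\,ds.$$

### 1.1. Known results

Barbu and Röckner [5] make the following assumptions.

- $\beta,b\in C^1$, $\beta(0)=0$, the functions $\beta'$ and $b$ lie between positive constants, and $m'$ is bounded.
- $\Phi\in W^{2,1}_{\rm loc}$, $\nabla\Phi\in L^\infty$ and $\Delta\Phi\in L^2+L^\infty$.
- $\Phi\ge1$, $\Phi(x)\to\infty$ as $|x|\to\infty$, and some negative power of $\Phi$ is integrable.

Their state space $\mathcal P^*$ consists of the bounded probability densities $u$ such that $\int\Phi u<\infty$, $\sqrt u\in H^1$, and $\psi/u\in L^1$ for some positive $\psi\in C^2\cap C_b\cap L^1$ with $\nabla\log\psi$ bounded. Their main theorem says that, for $u_0\in\mathcal P^*$, the semigroup solution $u(t)=S(t)u_0$ stays in $\mathcal P^*$ and satisfies
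$$\frac{d^+u}{dt}=-\nabla E_{u(t)}\quad(t>0),\qquad \frac{du}{dt}=-\nabla E_{u(t)}\quad(t\notin N).$$
Here $N$ is at most countable, and the derivatives are taken in $H^{-1}$.

Rehmeier and Röckner [15] obtain a gradient flow equation for almost every time, in a different geometry. They treat bounded solutions of (1), and measure data for the porous medium equation without drift. Liu and Wang [12, 13] allow drifts of linear growth and prove dissipation identities, but assume smooth coefficients, bounded data, and the existence of a unique bounded smooth solution. For $m(r)=r$ and displacement semiconvex $E$, the Wasserstein theory [1] applies.

Uniqueness of distributional solutions is known in $L^1\cap L^\infty$ for bounded drifts [4, 7]. For measure data, existence is proved in [6] under sign and integrability conditions on the drift, and uniqueness without drift is due to Pierre [14]. Huang, Röckner and Wang [9] construct solutions of a related class of equations with general $C^2$ potentials, for data bounded by a multiple of the equilibrium. Several of these papers allow degenerate diffusion. Like [5], we do not.

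### 1.2. Setting

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix $\gamma,K\ge1$ and $k\ge0$. We assume only the following.

**(A)** $\beta(0)=m(0)=0$, and for $0\le s<r$,
$$\gamma^{-1}\le\frac{\beta(r)-\beta(s)}{r-s}\le\gamma,\qquad |m(r)-m(s)|\le\gamma(r-s),\qquad m(r)\ge r/\gamma.$$

**(B)** $\Phi$ is locally Lipschitz, and almost everywhere
$$|\nabla\Phi(x)|\le K\langle x\rangle^k,\qquad x\cdot\nabla\Phi(x)\ge-K\langle x\rangle^2.$$

The hypotheses of [5] imply (A) and (B) with $k=0$. For $k=0$, condition (B) just says that $\Phi$ is Lipschitz. Larger $k$ allows, for example, $|x|^2$ and $|x|^4-|x|^2$.

A **solution** with initial probability measure $\mu$ is a measurable $u\ge0$ such that, for all $t>0$ and $\varphi\in C_c^\infty(\mathbb R^d)$, we have $\int u(t)=1$ and
$$\int\varphi u(t)=\int\varphi\,d\mu+\int_0^t\!\!\int\big(\beta(u)\Delta\varphi-m(u)\nabla\Phi\cdot\nabla\varphi\big).\tag{2}$$
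No boundedness or energy condition is imposed.

Let $\mathcal M$ be the set of continuous, strictly positive probability densities with $\sqrt u\in H^1$ and $\int\langle x\rangle^{2k}u<\infty$. At $u\in\mathcal M$ we use the tangent space and metric of [5]:
$$\mathcal T_u=\{z=-\operatorname{div}(m(u)\nabla y):\ y\in W^{1,1}_{\rm loc},\ \sqrt u\,\nabla y\in L^2\},\qquad \|z\|_u^2=\int m(u)|\nabla y|^2.$$

The admissible gradients form a closed subspace of $L^2(m(u)dx;\mathbb R^d)$, by the Poincaré inequality on balls. Gradients of test functions are dense in it: truncate $y$, cut it off at radius $R$, and mollify. The term containing the gradient of the cutoff is $O(1/R)$, because $m(u)\in L^1$. Thus $z$ determines $\nabla y$, and $\mathcal T_u$ is a Hilbert space. Orthogonal projection shows that
$$\operatorname{div}X\in\mathcal T_u,\qquad\|\operatorname{div}X\|_u^2\le\int\frac{|X|^2}{m(u)}\tag{3}$$
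for every vector field $X$ for which the integral is finite.

Put
$$\xi=g(u)+\Phi,\qquad J=m(u)\nabla\xi=\nabla\beta(u)+m(u)\nabla\Phi.$$
For $z=-\operatorname{div}(m(u)\nabla y)$ with $y\in C_c^\infty$, the first variation of $E$ is $\int\xi z=\int m(u)\nabla\xi\cdot\nabla y$. As in [5], the gradient is its Riesz representative:
$$\nabla E_u=-\operatorname{div}J,\qquad \|\nabla E_u\|_u^2=\int\frac{|J|^2}{m(u)}<\infty.$$
This definition makes sense even when the integral $E(u)$ diverges.

Fix a smooth, radial, nonincreasing $\chi$, equal to $1$ on $B_1$ and to $0$ outside $B_2$. Put $\chi_R=\chi(\cdot/R)$ and $E_R(u)=\int\chi_R(\eta(u)+\Phi u)$. We interpret $E(u)$ as $\lim_{R\to\infty}E_R(u)$ whenever this limit exists.

### 1.3. New results

**Theorem 1.** Assume (A) and (B). Let $\mu$ be a probability measure with $M_\mu:=\int\langle x\rangle^{2k}d\mu<\infty$. For $k=0$ this is no restriction.

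**(a)** There is exactly one solution $u$ with initial datum $\mu$. It is continuous on $(0,\infty)\times\mathbb R^d$, and $u(t)\in\mathcal M$ for every $t>0$.

**(b)** With $C=C(d,\gamma,K,k)$, for every $t>0$,
$$\int\frac{|\nabla u(t)|^2}{u(t)}+\|\nabla E_{u(t)}\|_{u(t)}^2\le\begin{cases}C(1+t^{-1}),&k=0,\\ Ct^{-1}+Ce^{Ct}M_\mu,&k>0.\end{cases}$$

**(c)** The map $t\mapsto J(t)/\sqrt{m(u(t))}$ is continuous from $(0,\infty)$ to $L^2(\mathbb R^d;\mathbb R^d)$. The curve $u$ is $C^1$ on $(0,\infty)$ with values in $H^{-1}_{\rm loc}$ and in $W^{-1,1}:=L^1+\operatorname{div}L^1$, and
$$\frac{du}{dt}(t)=-\nabla E_{u(t)}\qquad\text{for every }t>0.$$

**(d)** If $k=0$, then $u\in C^1((0,\infty);H^{-1}(\mathbb R^d))$. Moreover, for every $t>0$, we have $u(t+h)-u(t)\in\mathcal T_{u(t)}$ for small $|h|$, and
$$\lim_{h\to0}\Big\|\frac{u(t+h)-u(t)}h+\nabla E_{u(t)}\Big\|_{u(t)}=0.$$

**(e)** If $E(u(t))$ is finite at one positive time, then it is finite and $C^1$ on $(0,\infty)$, and
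$$\frac d{dt}E(u(t))=-\|\nabla E_{u(t)}\|_{u(t)}^2\qquad\text{for every }t>0.$$
If $e^{-|\Phi|}\in L^1$ and $\int|\Phi|\,d\mu<\infty$, the integral $E(u(t))$ converges absolutely for every $t>0$.

In the setting of [5], $e^{-\Phi}$ is integrable and $S(t)u_0$ is a solution in our sense, so the theorem applies to it. It shows that $N=\emptyset$, and it strengthens the derivative from $H^{-1}$ to the Riemannian norm. It also removes all conditions on the initial datum, the $C^1$ assumptions on $\beta$ and $b$, and the assumptions on second derivatives of $\Phi$.

The extension to general data cannot be obtained by waiting for the solution to enter $\mathcal P^*$. Solutions with compactly supported data never do so (Remark 8). Under our hypotheses, $C^1$ cannot be replaced by $C^2$ (Proposition 9). The rate $t^{-1}$ in (b) is attained by the heat kernel.

The key estimate is local. Write $Q_r(t,x)=(t-r^2,t+r^2)\times B_r(x)$ and $Q_r=Q_r(0,0)$. A **local solution** in a cylinder is a nonnegative $u\in L^\infty_tL^1_x$ that satisfies
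$$\partial_tu=\Delta\beta(u)+\operatorname{div}(m(u)V)$$
in distributions, where $V=V(x)$ is bounded and measurable. We show below that local solutions are continuous, with $u(t)\in H^1_{\rm loc}$ for every $t$.

**Theorem 2.** Assume (A), and let $0\le q<2$. If $u$ is a bounded local solution in $Q_2$ with $|V|\le1$, then for every $|t|<1$,
$$\int_{B_1\cap\{u(t)>0\}}\frac{|\nabla u(t)|^2}{u(t)^q}\le C(d,\gamma,q)\Big(\sup_{Q_2}u\Big)^{2-q}.$$

The caloric functions $e^{\lambda x_1+\lambda^2t}$ show that this fails for $q=2$.

### 1.4. Classical tools

Let $a(t,x)$ and $F(t,x)$ be measurable, with $\gamma^{-1}\le a\le\gamma$ and $F$ bounded. Consider
$$\partial_tu=\operatorname{div}(a\nabla u+Fu).\tag{4}$$
The constants in the following results depend only on $d,\gamma,\|F\|_\infty$ and the sets or time intervals involved.

**Harnack inequality** [3]. A nonnegative weak solution of (4) in a cylinder is continuous. If $K_-$ and $K_+$ are compact subsets of the cylinder, and $K_-$ lies strictly earlier than $K_+$, then $\sup_{K_-}u\le C\inf_{K_+}u$.

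**Gaussian bounds** [2]. A nonnegative weak solution of (4) in $(0,\infty)\times\mathbb R^d$ is represented by the fundamental solution, which has two-sided Gaussian bounds. Thus, for each $T$, there is $\Lambda\ge1$ such that, for $0<s<s+\tau\le T$,
$$\frac1{\Lambda\tau^{d/2}}\int e^{-\Lambda|x-y|^2/\tau}u(s,y)\,dy\le u(s+\tau,x)\le\frac\Lambda{\tau^{d/2}}\int e^{-|x-y|^2/(\Lambda\tau)}u(s,y)\,dy.\tag{5}$$

**Krylov–Safonov estimate** [10]. Classical solutions of $\partial_t\varphi+a\Delta\varphi-F\cdot\nabla\varphi=0$ with $|\varphi|\le1$ obey a uniform interior Hölder estimate.

We also use classical solvability for smooth uniformly parabolic Cauchy problems [11], and the Sobolev chain rule for Lipschitz functions. Lemma 3 localizes the $H^{-1}$ method used in [5]. The selection of a doubling scale in Section 3 follows an idea from the proof of the backward Harnack inequality in [8]. The uniqueness proof is a version of the classical duality method.

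## 2. Local regularity

Parabolic rescaling by a factor $r$ preserves local solutions and multiplies the drift by $r$. We use this without further comment.

**Lemma 3.** Let $0<r_0<r_1$, and let $n\ge2$ be an integer. Suppose that $w\in L^2(Q_{r_1})$ solves
$$\partial_tw=\Delta(aw)+\operatorname{div}(Fw),\qquad\gamma^{-1}\le a\le\gamma,\quad|F|\le\gamma,\tag{6}$$
with measurable coefficients. Then $w\in C([-r_0^2,r_0^2];H^{-1}(B_{r_0}))$, and
$$\|w\|_{L^2(Q_{r_0})}+\sup_{|t|\le r_0^2}\|w(t)\|_{H^{-1}(B_{r_0})}\le CY,\qquad Y:=\|w\|_{L^2(-r_1^2,r_1^2;H^{-n}(B_{r_1}))},$$
where $C=C(d,\gamma,n,r_0,r_1)$.

*Proof.* Put $X(R)=\|w\|_{L^2(Q_R)}$, and let $\|\cdot\|_s$ denote the norm of $L^2(\mathbb R;H^s(\mathbb R^d))$. Take $r_0\le r<R\le r_1$ and put $\delta=R-r$. Choose $\zeta\in C_c^\infty(Q_R)$ with $0\le\zeta\le1$, equal to $1$ on $Q_r$, whose derivatives of order $j$ are $O(\delta^{-j})$. Then $W=\zeta w$ solves $\partial_tW=\Delta(aW)+f$, where
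$$f=w\,\partial_t\zeta-2\operatorname{div}(aw\nabla\zeta)+aw\Delta\zeta+\zeta\operatorname{div}(Fw),\qquad\|f\|_{-1}\le C\delta^{-2}X(R).$$

Since $W\in L^2_tL^2_x$ and $\partial_tW\in L^2_tH^{-2}_x$, we have $W\in C_tH^{-1}_x$, and we may test with $(1-\Delta)^{-1}W$. This gives
$$\frac12\frac d{dt}\|W(t)\|_{H^{-1}}^2+\int aW^2=(aW+f,W)_{H^{-1}}.$$
By interpolation,
$$\|W\|_{-1}\le\|W\|_0^{1-1/n}\|W\|_{-n}^{1/n}\le C\delta^{-1}X(R)^{1-1/n}Y^{1/n}.$$
Integrating in time and using Young's inequality, we obtain
$$\sup_t\|W(t)\|_{H^{-1}}^2+X(r)^2\le C\delta^{-3}X(R)^{2-1/n}Y^{1/n}\le\varepsilon X(R)^2+C_\varepsilon\delta^{-6n}Y^2.$$

Take $\varepsilon=2^{-6n-1}$ and iterate along $R_j=r_1-2^{-j}(r_1-r_0)$. Since $X(r_1)<\infty$, this yields $X(R_1)\le CY$. The inequality with $r=R_0$ and $R=R_1$ completes the proof. ∎

**Proposition 4.** Let $u$ be a local solution in $Q_2$ with $|V|\le1$, and put $U=\|u\|_{L^\infty_tL^1_x(Q_2)}$. Then $\beta(u)\in C([-1,1];H^1(B_1))$, and
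$$\|\partial_tu\|_{L^2(Q_1)}+\sup_{|t|\le1}\|u(t)\|_{H^1(B_1)}\le C(d,\gamma)\,U.$$

*Proof.* Fix radii $2>r_1>\dots>r_5>1$. We apply Lemma 3 three times.

First, let a subscript $\varepsilon$ denote spatial convolution with a nonnegative mollifier. Since $u\ge0$, the bounded function $u_\varepsilon$ solves (6) in $Q_{r_1}$, with
$$a=\beta(u)_\varepsilon/u_\varepsilon,\qquad F=(m(u)V)_\varepsilon/u_\varepsilon.$$
Here and below, we set $a=1$ and $F=0$ where the denominator vanishes. For $n>d/2$ we have $L^1\subset H^{-n}$. Applying Lemma 3 and letting $\varepsilon\to0$ gives $\|u\|_{L^2(Q_{r_2})}\le CU$.

Second, the equation now bounds $\partial_tu$ by $CU$ in $L^2_tH^{-2}_x(Q_{r_2})$. For small $h$, the quotients $w_h=(u(\cdot+h)-u)/h$ obey the same bound on $Q_{r_3}$. Since $V$ does not depend on time, $w_h$ solves (6), with coefficients given by difference quotients of $\beta$ and $m$. Lemma 3 bounds $w_h$ in $L^2(Q_{r_4})$. Hence $\|\partial_tu\|_{L^2(Q_{r_4})}\le CU$. In particular, $u$ is bounded by $CU$ in $C_tL^2_x(Q_{r_4})$.

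Third, $u(\cdot,x)$ is absolutely continuous for almost every $x$. Therefore $\partial_t\beta(u)=a\,\partial_tu$ and $V\partial_tm(u)=F\,\partial_tu$, with $a$ and $F$ as in (6). So $\partial_tu$ itself solves (6). By Lemma 3, it is bounded by $CU$ in $C_tH^{-1}_x(Q_{r_5})$.

By continuity, $\Delta\beta(u)=\partial_tu-\operatorname{div}(m(u)V)$ holds in $B_{r_5}$ at every time $|t|\le1$. Apply the interior estimate
$$\|v\|_{H^1(B_1)}\le C\big(\|\Delta v\|_{H^{-1}(B_{r_5})}+\|v\|_{L^2(B_{r_5})}\big)$$
to $\beta(u(t))$ and to $\beta(u(t))-\beta(u(s))$. Since $\beta^{-1}$ is Lipschitz, the proposition follows. ∎

Every local solution is therefore a weak solution of (4), with $a=\beta'(u)$ and $F=m(u)V/u$. The choice of $\beta'$ on a null set is irrelevant, since $\nabla u=0$ almost everywhere on its preimage. So local solutions are continuous and satisfy the Harnack inequality.

## 3. Proof of Theorem 2

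The Harnack inequality has a time lag. The next lemma removes the lag at any scale where the supremum satisfies a doubling condition.

**Lemma 5.** For each $p>0$ there are $L\ge8$ and $H$, depending only on $d,\gamma,p$, with the following property. If $u$ is a bounded local solution in $Q_L$ with $|V|\le1$, then
$$\sup_{Q_L}u\le L^p\sup_{Q_1}u\quad\Longrightarrow\quad\sup_{Q_1}u\le H\inf_{Q_1}u.$$

*Proof.* Put $M=\sup_{Q_1}u$ and $\varphi=e^{-\langle x\rangle}\chi_{L/4}$. In this proof, $C$ is independent of $L\ge8$. We have
$$|\nabla\varphi|+|\Delta\varphi|\le C\varphi+Ce^{-L/4}\mathbf 1_{B_{L/2}}.$$
Since $0\le\beta(u),m(u)\le\gamma u$, the equation and the doubling hypothesis give
$$\frac d{dt}\int\varphi u\le C\int\varphi u+Ce^{-L/4}L^{d+p}M.$$
The Harnack inequality in $Q_2$, followed by Gronwall's lemma on $[-2,2]$, yields
$$M\le C\int\varphi u(2)\le C\int\varphi u(-2)+Ce^{-L/4}L^{d+p}M.$$
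Fix $L$ so large that the last term is at most $M/2$. Then $M\le C\sup_{B_{L/2}}u(-2,\cdot)$. The Harnack inequality in $Q_L$ bounds this by $H\inf_{Q_1}u$. ∎

*Proof of Theorem 2.* Put $M=\sup_{Q_2}u$ and $p=2/(2-q)$, and take $L,H$ from Lemma 5. Fix $|t|<1$ and $x\in B_1$ with $u(t,x)>0$. For $j\ge0$, let
$$M_j=\sup_{Q_{L^{-j}}(t,x)}u.$$
Since $M_j\ge u(t,x)>0$, there is a first $j\ge1$ with $M_j\ge ML^{-jp}$. Put $r=r(x)=L^{-j}$. By minimality of $j$, or by $M_0\le M$ if $j=1$,
$$M_j\le M_{j-1}\le M(Lr)^p\le L^pM_j.$$

Lemma 5 gives $u\ge M_j/H$ on $Q_r(t,x)$. Proposition 4 gives
$$\int_{B_{r/2}(x)}|\nabla u(t)|^2\le Cr^{d-2}M_j^2.$$
Since $p(2-q)=2$, it follows that
$$\int_{B_{r/2}(x)}\frac{|\nabla u(t)|^2}{u(t)^q}\le Cr^{d-2}M_j^{2-q}\le CM^{2-q}r^d.$$

By Vitali's covering lemma, there are countably many disjoint balls $B_{r(x_i)/10}(x_i)\subset B_2$ such that the balls $B_{r(x_i)/2}(x_i)$ cover $B_1\cap\{u(t)>0\}$. Disjointness gives $\sum_ir(x_i)^d\le C$. Summing over $i$ proves the theorem. ∎

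We record a rescaled consequence. Let $u$ be a positive local solution in $Q_{3\rho}(t,x)$, with $\rho|V|\le1$. The Harnack inequality and Theorem 2 with $q=1$ give
$$\rho^d\sup_{Q_{2\rho}(t,x)}u+\rho^2\int_{B_\rho(x)}\frac{|\nabla u(t)|^2}{u(t)}\le C\int_{B_\rho(x)}u(t+5\rho^2).\tag{7}$$

## 4. Global estimates: parts (b) and (c)

In this section, $u$ is any solution with $M_\mu<\infty$. By Section 2 it has a continuous representative. This represents $u(t)$ at every $t>0$, because the right side of (2) is continuous in $t$. The mass at time $t/2$ is one, so the Harnack inequality gives $u(t,x)>0$ for all $x$.

Condition (B) implies
$$-\nabla\Phi(x)\cdot x/|x|\le C\langle x\rangle.\tag{8}$$

**Lemma 6.** Let $\omega\ge0$ be smooth, radial and nondecreasing in $|x|$, with $\langle x\rangle|\nabla\omega|+|\Delta\omega|\le A\omega$. Then
$$\int\omega u(t)\le e^{Ct}\int\omega\,d\mu,\qquad C=C(A,d,\gamma,K,k).$$

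*Proof.* Choose a smooth, concave, nondecreasing $\theta$ with $\theta(s)=s$ on $[0,1]$ and $\theta$ constant on $[2,\infty)$. Put
$$\varphi=n\,\theta\big((\omega+\varepsilon\langle x\rangle)/n\big).$$
This is a constant plus a test function. It is admissible in (2), because mass is conserved.

Concavity, the inequality $s\theta'(s)\le\theta(s)$, and (8) give $\Delta\varphi\le C\varphi$ and $-\nabla\Phi\cdot\nabla\varphi\le C\varphi$, uniformly in $n$ and $\varepsilon$. Apply Gronwall's lemma, let $\varepsilon\to0$, and then let $n\to\infty$. ∎

The lemma applies to $\langle x\rangle^{2k}$. It also applies, uniformly in $R>0$, to
$$\omega_R=\frac{\langle x\rangle^{2k+1}}{R^{2k+1}+\langle x\rangle^{2k+1}}.$$
Hence
$$\int\langle x\rangle^{2k}u(t)\le e^{Ct}M_\mu,\qquad\int_{\langle x\rangle\ge R}u(t)\le2e^{Ct}\int\omega_R\,d\mu.\tag{9}$$

**Proposition 7.** Put $G=|\nabla u|^2/u+\langle x\rangle^{2k}u$. Then $\int G(t)$ is bounded by the right side of Theorem 1(b). Moreover,
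$$\lim_{R\to\infty}\int_{|x|\ge R}G(t)=0\quad\text{locally uniformly in }t>0,\tag{10}$$
and
$$u(t,x)\le C\big(t^{-d/2}+\langle x\rangle^{kd}\big).\tag{11}$$

*Proof.* For $i\ge0$, put
$$\Omega_i=\{2^i\le\langle x\rangle<2^{i+1}\},\qquad\Omega_i^*=\{2^{i-1}\le\langle x\rangle<2^{i+2}\},\qquad\rho_i=c\min(\sqrt t,2^{-ik}),$$
where $c=(8K4^k)^{-1}$. Then (7) applies with $\rho=\rho_i$ at every $x\in\Omega_i$. This proves (11).

Cover $\Omega_i$ by balls of radius $\rho_i$, centred in $\Omega_i$ and with bounded overlap. Since $\langle x\rangle^{2k}\le C\rho_i^{-2}$ on $\Omega_i$, estimate (7) gives
$$\int_{\Omega_i}G(t)\le C\rho_i^{-2}\int_{\Omega_i^*}u(t+5\rho_i^2).\tag{12}$$

If $k=0$, all the $\rho_i$ are equal. Summing (12) gives $\int G(t)\le C(1+t^{-1})$. Summing over large $i$ only, and using (9), gives (10).

Now let $k>0$. For the indices with $\rho_i=c\sqrt t$, the time on the right of (12) is the same. These indices therefore contribute at most $C/t$ in total. By (9), each remaining index contributes at most $Ce^{Ct}c_i$, where
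$$c_i=2^{2ik}\int\omega_{2^{i-1}}\,d\mu.$$
Summing two geometric series gives
$$\sum_i2^{2ik}\min\big\{1,(2^{1-i}\langle x\rangle)^{2k+1}\big\}\le C\langle x\rangle^{2k}.$$
Thus $\sum_ic_i\le CM_\mu$, which proves the bound on $\int G(t)$. For $t$ in a compact subset of $(0,\infty)$, all large indices are of the second kind. This proves (10). ∎

It follows that $u(t)\in\mathcal M$ for every $t>0$. Since $|J|^2/m(u)\le CG$, part **(b)** follows.

By Proposition 4, $J$ is continuous in time with values in $L^2_{\rm loc}$. Since $u$ is continuous and positive, so are $J/\sqrt{m(u)}$ and $\sqrt{m(u)}$. By (10), these last two functions are continuous in time with values in $L^2(\mathbb R^d)$. Their product $J$ is therefore continuous in $L^1(\mathbb R^d)$. Now (2) says that
$$u(s)-u(t)=\operatorname{div}\int_t^sJ(\tau)\,d\tau,\tag{13}$$
and part **(c)** follows.

## 5. Existence and uniqueness: part (a)

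**Existence.** Extend $\beta$ and $m$ as odd functions, and mollify them with even kernels that are nonincreasing on $[0,\infty)$. The resulting $\beta_n,m_n$ satisfy (A) and converge uniformly to $\beta,m$. Choose vector fields $V_n\in C_c^\infty$ that are locally uniformly bounded and converge almost everywhere to $\nabla\Phi$. Choose probability densities $u_{0,n}\in C_c^\infty$ converging weakly to $\mu$.

The corresponding smooth Cauchy problems have classical solutions $u_n$, bounded on finite time strips [11, Chapter V, §8]. They are nonnegative by the maximum principle. Testing with $e^{-\varepsilon\langle x\rangle}$ and letting $\varepsilon\to0$ gives $\int u_n(t)\le1$.

By Proposition 4 and the Rellich and Arzelà–Ascoli theorems, a subsequence converges in $C_{\rm loc}((0,\infty);L^2_{\rm loc})$. Its limit $u$ is nonnegative, with $\int u(t)\le1$. For fixed $\varphi$, the inner integral in (2) for the $n$-th problem is bounded uniformly in $n$ and in time. By dominated convergence, $u$ satisfies (2).

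Finally, take $\varphi=\chi_R$ in (2) and use (8):
$$\int\chi_Ru(t)\ge\int\chi_R\,d\mu-C\int_0^t\!\!\int_{|x|\ge R}u.$$
Letting $R\to\infty$ gives $\int u(t)=1$.

**Uniqueness.** Let $u_1,u_2$ be solutions with the same initial datum $\mu$. Fix $T>0$ and $R\ge1$. Put $w=u_1-u_2$, and on $(0,T)\times B_{2R}$ define
$$a=\frac{\beta(u_1)-\beta(u_2)}w,\qquad F=\frac{m(u_1)-m(u_2)}w\,\nabla\Phi.$$
Elsewhere set $a=1$ and $F=0$. Then $\gamma^{-1}\le a\le\gamma$ and $F$ is bounded. The function $W=\chi_Rw$ solves
$$\partial_tW=\Delta(aW)+\operatorname{div}(FW)+f,$$
where
$$f=-2\nabla\chi_R\cdot\nabla\big(\beta(u_1)-\beta(u_2)\big)-aw\Delta\chi_R-wF\cdot\nabla\chi_R.$$
Proposition 7 and the Cauchy–Schwarz inequality give $\int(|\nabla u_i|+|\nabla\Phi|u_i)\le C_Tt^{-1/2}$ for $t\le T$. Hence
$$\|f\|_{L^1((0,T)\times\mathbb R^d)}\le C_T/R,$$
with $C_T$ independent of $R$.

Let $a_n,F_n$ be space-time mollifications of $a,F$. Given $\zeta\in C_c^\infty$ with $|\zeta|\le1$, solve
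$$\partial_t\varphi_n+a_n\Delta\varphi_n-F_n\cdot\nabla\varphi_n=0\quad\text{in }(-1,T)\times\mathbb R^d,\qquad\varphi_n(T)=\zeta.$$
The solutions are smooth, decay rapidly in space, and satisfy $|\varphi_n|\le1$. Multiplying by $\Delta\varphi_n$ and using Gronwall's lemma bounds $\nabla\varphi_n$ and $\Delta\varphi_n$ in $L^2((0,T)\times\mathbb R^d)$, uniformly in $n$. By the Krylov–Safonov estimate, the functions $\varphi_n(s)$, for all $n$ and $0\le s\le T/2$, lie in one compact set $\mathcal K\subset C(\overline{B_{2R}})$.

For $0<s<T/2$,
$$\int W(T)\zeta=\int W(s)\varphi_n(s)+\int_s^T\!\!\int f\varphi_n+\int_s^T\!\!\int W\big[(a-a_n)\Delta\varphi_n-(F-F_n)\cdot\nabla\varphi_n\big].$$
On $[s,T]\times\mathbb R^d$, the function $W$ is bounded and compactly supported. So the last term tends to zero as $n\to\infty$, and
$$\Big|\int W(T)\zeta\Big|\le\sup_{\varphi\in\mathcal K}\Big|\int W(s)\varphi\Big|+\frac{C_T}R.$$

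We have $\|W(s)\|_{L^1}\le2$, and $W(s)\to0$ in distributions as $s\to0$. Since $\mathcal K$ is compact, the supremum tends to zero. As $\zeta$ was arbitrary, $\|\chi_Rw(T)\|_{L^1}\le C_T/R$. Letting $R\to\infty$ gives $w(T)=0$. ∎

## 6. Differentiability in the Riemannian norm: part (d)

Let $k=0$. By (11), $|J|^2\le CG$ on compact time intervals. Hence (10) gives $J\in C((0,\infty);L^2)$, and (13) gives $u\in C^1((0,\infty);H^{-1})$.

Now fix $t>0$. Constants in the rest of this proof may depend on $t$, but not on $x$. We must control $J(s)$ with the weight $1/u(t)$, so we first compare $u(s)$ with $u(t)$.

Take $\Lambda$ from (5) with $T=2t$, and put $D=6\Lambda^2$. For $x\in\mathbb R^d$ and $0<\tau<t/2$, define
$$P(\tau)=\sup_{|s-t|\le\tau}\frac{u(s,x)}{u(t,x)}\ge1,\qquad Z(\lambda)=\tau^{-d/2}\int e^{-\lambda|x-y|^2/\tau}u(t-2\tau,y)\,dy.$$
Suppose that $D\tau<t/2$. Applying (5) from the initial time $t-2\tau$ gives
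$$\sup_{|s-t|\le\tau}u(s,x)\le CZ\big(\tfrac1{3\Lambda}\big),\qquad Z\big(\tfrac\Lambda2\big)\le Cu(t,x),\qquad Z\big(\tfrac1{6\Lambda}\big)\le Cu(t+D\tau,x).$$
Define $\theta\in(0,1)$ by $\frac1{3\Lambda}=\frac\theta{6\Lambda}+(1-\theta)\frac\Lambda2$. By Hölder's inequality, $Z$ is log-convex. Therefore
$$P(\tau)\le CP(D\tau)^\theta.$$

Let $\rho=c\min(\sqrt t,1)$, as in Proposition 7. Choose $n$ with $\theta^n\le1/3$, and put $\delta=D^{-n}\rho^2$. Iterating $n$ times gives
$$P(\delta)\le CP(\rho^2)^{1/3}.\tag{14}$$

Cover $\mathbb R^d$ by balls $B_\rho(x_j)$ with bounded overlap, and put $M_j=\sup_{Q_{2\rho}(t,x_j)}u$. By (7), $\sum_jM_j<\infty$. On $B_\rho(x_j)$, inequality (14) gives
$$u(s)^3\le CM_j\,u(t)^2\qquad(|s-t|\le\delta).$$
Theorem 2 with $q=3/2$ now yields
$$\int_{B_\rho(x_j)}\frac{|J(s)|^2}{m(u(t))}\le CM_j^{1/2}\int_{B_\rho(x_j)}\frac{|\nabla u(s)|^2+u(s)^2}{u(s)^{3/2}}\le CM_j.$$

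These bounds are summable in $j$ and independent of $s$. Together with the continuity of $J$ in $L^2_{\rm loc}$, they show that $s\mapsto J(s)/\sqrt{m(u(t))}$ is continuous from $[t-\delta,t+\delta]$ to $L^2$. By (3) and (13), the map $s\mapsto u(s)-u(t)$ is $C^1$ on this interval with values in $\mathcal T_{u(t)}$. Its derivative at $t$ is $\operatorname{div}J(t)=-\nabla E_{u(t)}$. ∎

## 7. The energy identity: part (e)

The function $u$ is continuous, positive, and locally $H^1$ in space-time. The chain rule and $\partial_tu=\operatorname{div}J$ therefore show that $E_R(u(t))$ is locally absolutely continuous, with
$$\frac d{dt}E_R(u(t))=-\int\chi_R\frac{|J|^2}{m(u)}-\int\xi\,J\cdot\nabla\chi_R.\tag{15}$$
The right side is continuous in $t$, so (15) holds at every $t>0$.

Let $t$ range over a compact subset of $(0,\infty)$, and let $R\ge2$. We have
$$|\xi|\le C|\log u|+C\langle x\rangle^{k+1}.$$
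Where $u<R^{-2d}$, we have $u\log^2u\le C\sqrt u\le CR^{-d}$. On the rest of $B_{2R}$, estimate (11) gives $\log^2u\le C\log^2R$. Together with (9), this shows that $\int_{B_{2R}}u\xi^2\le CR^2$. Consequently,
$$\Big|\int\xi\,J\cdot\nabla\chi_R\Big|\le C\Big(\int_{|x|\ge R}G\Big)^{1/2}.$$
By (10), the right side of (15) converges to $-\|\nabla E_{u(t)}\|^2_{u(t)}$ as $R\to\infty$, locally uniformly in $t>0$. This proves the first assertion of (e).

Now assume that $e^{-|\Phi|}\in L^1$ and $\int|\Phi|\,d\mu<\infty$. By (b) and (9),
$$\int\langle x\rangle^k|J(t)|\le C_Tt^{-1/2}\qquad(t\le T).$$
By mollification, the identity
$$\int\varphi u(t)=\int\varphi\,d\mu-\int_0^t\!\!\int J\cdot\nabla\varphi$$
therefore extends to compactly supported Lipschitz $\varphi$. Take $\varphi=\chi_R|\Phi|$, whose gradient is bounded by $C\langle x\rangle^k$ uniformly in $R\ge1$. It follows that $\int|\Phi|u(t)<\infty$.

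Finally, $|\eta(r)|\le Cr(1+|\log r|)$. The function $u\log^+u$ is integrable by the Sobolev embedding, since $\sqrt u\in H^1$. The function $u\log^-u$ is integrable because $u\log(1/u)\le u|\Phi|+e^{-|\Phi|}$. This completes the proof of Theorem 1. ∎

## 8. The class $\mathcal P^*$, and optimality

**Remark 8.** Let $k=0$. Letting $s\to0$ in (5) bounds $u(t)$ above and below by multiples of Gaussian convolutions of $\mu$.

If $\mu$ has compact support, then $u(t,x)\le C_te^{-c_t|x|^2}$. Every weight $\psi$ in the definition of $\mathcal P^*$ satisfies $\psi\ge ce^{-C|x|}$. Hence $u(t)\notin\mathcal P^*$ for all $t>0$, and the gradient flow theorem of [5] applies to no part of this trajectory.

If instead $u_0\in\mathcal P^*$, the lower bound and Jensen's inequality give $1/u(t)\le C\,\Gamma*(1/u_0)$ for a Gaussian $\Gamma$. Since $\log\psi$ is Lipschitz, $\Gamma*\psi\le C\psi$. Thus $\int\psi/u(t)\le C\int\psi/u_0$. Together with (11), part (b) and Section 7, this recovers the invariance of $\mathcal P^*$.

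**Proposition 9.** Let $d=1$, $\Phi=0$ and $m(r)=r$. Let $\beta(r)=\int_0^r\alpha$, where $\alpha:[0,\infty)\to[1,2]$ is nondecreasing and jumps at every positive rational. Then no solution with even initial datum belongs to $C^2((0,\infty);H^{-1})$.

*Proof.* Suppose that $u$ is such a solution. By uniqueness, it is even in $x$. Put $v=\beta(u)$ and $p(t)=v(t,0)>0$. Since the drift vanishes, (7) gives $p(t)\le Ct^{-1/2}$ for all $t>0$. So $p$ is not constant. We work on a compact time interval on which it is not constant.

For $0<h\le1$, put $\kappa_h(x)=(h-|x|)_+$ and
$$D_h(t):=\langle\partial_tu(t),\kappa_h\rangle=2\big(v(t,h)-p(t)\big).$$
Since $\|\kappa_h\|_{H^1}\le C\sqrt h$, our assumption gives $|D_h'|\le C\sqrt h$. As $v\in H^1_{\rm loc}$, it follows that $p$ is absolutely continuous and
$$\partial_tv(t,x)=p'(t)+O(|x|^{1/2})\quad\text{a.e. for }|x|\le1.\tag{16}$$
Also $\partial_tv=a\,\partial_tu$ with $1\le a\le2$. Hence, for almost every $t$ and all rational $h\in(0,1]$,
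$$h^{-2}D_h(t)=\vartheta_h(t)\,p'(t)+O(\sqrt h),\qquad\tfrac12\le\vartheta_h\le1.\tag{17}$$

Taking $h=1$ shows that $p'$ is bounded. So $\partial_tv$ and $\partial_x^2v=\partial_tu$ are bounded for $|x|\le1$.

Next choose an interior time at which (17) holds and $p'\ne0$, and fix $h$ sufficiently small. By (17) and the continuity of $D_h$, the function $p'$ has a fixed sign and is bounded away from zero almost everywhere on an open interval around that time. In this interval, choose $t_0$ such that $u(t_0,0)$ is rational.

The derivative bounds and evenness show that, along a sequence $h\to0$, the functions
$$h^{-2}\big(v(t_0+h^2t,hx)-p(t_0)\big)$$
converge locally uniformly on $\mathbb R^2$. By (16), the limit has the form $A(t)+B(x)$. Here $A$ is strictly monotone, $A(0)=0$, and $B\in C^{1,1}$.

The corresponding rescalings of $u$ converge to $\ell(A+B)$. The function $\ell$ is increasing and piecewise linear, with $\ell(0)=0$. It has exactly one kink, at $0$, because $\alpha$ jumps at $u(t_0,0)$. The limit equation is $\partial_t\ell(A+B)=B''$. Thus, for almost every $x$ and all $t$,
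$$A(t)+B(x)=\ell^{-1}\big(\ell(B(x))+tB''(x)\big).$$

Since $A$ is not constant, $B''(x)\ne0$ almost everywhere. The identity then shows that $A$ has exactly one kink $t_*$, and that $B(x)=-A(t_*)$ for almost every $x$. So $B$ is constant, which contradicts $B''\ne0$. ∎
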